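\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[]{Transience/Recurrence and Growth Rates for Random Walks in Domains that React to the Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_t$ be a random walk on a network which grows by an arbitrary rule, the rule being allowed to use the past of the walk. Let $n_t$ be the number of vertices and $m_t$ the total conductance at time $t$, each edge having conductance at least one. We show that the walk is recurrent if $m_tn_t\sqrt{\log n_t}$ is eventually below a small multiple of $t$, and that this fails for a large multiple. Thus for graphs of bounded degree the critical number of edges is of order $t^{1/2}(\log t)^{-1/4}$. For growing cubes in $\Z^d$ with increasing, uniformly elliptic conductances, the critical exponent for the radius is $\frac1{d+1}$, in place of the exponent $\frac1d$ known for prescribed growth. Finally, in every monotone, uniformly elliptic environment on $\Z^d$, the range of the walk is at least of order $t^{d/(d+1)}$. This order is attained, in each dimension $d\ge2$, by a recurrent walk whose conductances increase from $1$ to $1+\epsilon$.
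\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $V$ be a countable set and let $\cF_t$, $t=0,1,\dots$, be a filtration. For distinct $x,y\in V$, let $w_t(x,y)=w_t(y,x)\ge0$ be $\cF_t$-measurable conductances, and put $\pi_t(x)=\sum_yw_t(x,y)$. The edges of positive conductance form a graph $D_t$, with vertex set $V_t$, which we assume to be connected and locally finite. Consider an adapted process $X_t$ with $X_0\in V_0$ and
$$
P(X_{t+1}=y\,|\,\cF_t)=\frac{w_t(X_t,y)}{\pi_t(X_t)}.
$$
This is the random walk in a changing environment of \cite{ABGK}. The environment is \emph{prescribed} if the $w_t$ are deterministic. In general it is \emph{adaptive}: $w_t$ may be chosen after looking at $X_0,\dots,X_t$. We call the walk \emph{recurrent} if a.s.\ it visits every vertex of $\bigcup_tV_t$ infinitely often, and \emph{transient} if a.s.\ it visits every vertex finitely often.

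Much is known about prescribed growth. Dembo, Huang and Sidoravicius \cite{DHS} studied simple random walk and reflected Brownian motion in the dilates $f(t)\mathcal K$ of a bounded domain in dimension $d\ge3$. Under technical conditions, they found that recurrence holds exactly when $\int^\infty f^{-d}(t)dt=\infty$. Pinsky \cite{P} added an outward drift $b|x|^\gamma$, $\gamma>-1$, and showed that the critical radius becomes $c(\log t)^{1/(1+\gamma)}$, with $\frac{2bc^{1+\gamma}}{1+\gamma}=1$. Recently Li and Park \cite{LP} proved that, for prescribed conductances increasing to a limiting network, the walk inherits recurrence from the limit and transience from the initial network. Moumeni \cite{M} gave a second proof.

The models which motivated \cite{DHS}, such as the once-reinforced random walk, are adaptive. For increasing adaptive conductances on a tree, recurrence is still inherited from a dominating network, but on $\Z^2$ it is not \cite{ABGK}. Recurrence and transience have been decided for several particular growth mechanisms \cite{DHS2}, and for environments whose changes are summable \cite{PR}. In this paper we ask the question of \cite{DHS} and \cite{P} for the whole adaptive class: which rates of growth force recurrence, whatever the rule may be?

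Our first theorem makes no assumption on the shape of the domain.

\begin{theorem}\label{T1}
Assume that the conductances are nondecreasing in $t$, with values in $\{0\}\cup[1,\infty)$, and that each $D_t$ is finite. Let
$$
n_t=|V_t|,\qquad m_t=\sum_ew_t(e),\qquad \Psi_t=m_tn_t\sqrt{\log n_t}.
$$
There are universal constants $C,\kappa>0$ for which the following hold.

\noindent i. For $o\in V_0$ and $M>0$, the first time at which $X_t=o$ or $\Psi_t>M$ has expectation at most $CM$. Moreover, a.s.\ on the event
$$
\limsup_{t\to\infty}\frac{\Psi_t}t<\kappa,
$$
every vertex of $\bigcup_tV_t$ is visited infinitely often.

\noindent ii. There is a rule producing subgraphs of $\Z\times\{0,1,2\}$, with unit conductances, such that $\Psi_t\le Ct$ for all $t\ge1$ and the walk is transient.
\end{theorem}

\noindent\textbf{Remark 1.} For simple random walk on growing graphs of bounded degree, the critical number of edges is therefore of order
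$$
t^{\frac12}(\log t)^{-\frac14}.
$$
On a fixed network, hitting times have mean at most $2mn$. Adaptive growth can increase this bound by a factor of order $\sqrt{\log n}$, and by no more.
\medskip

\noindent\textbf{Remark 2.} The lattice version of the diffusion in \cite{P} gives the edge with midpoint $x$ the conductance $\exp(\frac{2b}{1+\gamma}|x|^{1+\gamma})$. If $D_t$ lies in the ball of radius $c(\log t)^{1/(1+\gamma)}$ for large $t$, and $\frac{2bc^{1+\gamma}}{1+\gamma}<1$, then $\Psi_t=o(t)$. So the recurrence condition of \cite{P} holds on the lattice, with the same constant, for adaptively chosen domains of any shape.
\medskip

Next we take domains of a fixed shape, and let the interaction act through the conductances. Let $Q_r=[-r,r)^d\cap\Z^d$, with its nearest neighbor edges.

\begin{theorem}\label{T2}
Let $d\ge2$ and $K>1$. Assume that $D_t=Q_{f(t)}$, where $f\ge1$ is integer-valued, adapted and nondecreasing, and that the conductances of the edges of $D_t$ are nondecreasing and lie in $[1,K]$.

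\noindent i. There is a $\kappa=\kappa(d,K)>0$ such that, a.s.\ on the event
$$
\limsup_{t\to\infty}\ t^{-\frac1{d+1}}f(t)<\kappa,
$$
every vertex of $\bigcup_tV_t$ is visited infinitely often.

\noindent ii. For every $\epsilon>0$, there are a deterministic $f$ with
$$
f(t)=O\big(t^{\frac1{d+1}}(\log t)^2\big)
$$
and a rule using only the conductances $1$ and $1+\epsilon$, for which the walk is transient.
\end{theorem}

\noindent\textbf{Remark.} Thus an arbitrarily weak interaction moves the critical exponent from $\frac1d$ to $\frac1{d+1}$. We have not been able to remove the factor $(\log t)^2$. The exponent $\frac1{d+1}$ is also the one predicted for the radius of the range of a strongly once-reinforced walk; see \cite{BP}. That rate lies well inside the recurrent regime for prescribed growth, but it is critical for adaptive growth. The recurrence of that walk is not decided here.
\medskip

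We now turn to the growth rate of the range $\cR_t=\{X_0,\dots,X_t\}$. For the once-reinforced walk on $\Z^d$, Collevecchio and Tarr\`es \cite{CT} obtained a lower bound of order $t^{d/(d+2)}$, and Bou-Rabee and Peres \cite{BP} proved that $E|\cR_t|\ge ct^{d/(d+1)}$. The latter bound turns out to hold for every monotone, uniformly elliptic rule, and to be optimal in this class.

\begin{theorem}\label{T3}
Let $d\ge2$, $D_t=\Z^d$ and $X_0=0$. Assume that the conductances lie in $[1,K]$, and are either all nondecreasing or all nonincreasing in $t$.

\noindent i. The time needed to visit $n$ sites has expectation at most $Cn^{1+\frac1d}$, where $C=C(d,K)$. Consequently, for all $t\ge1$ and $\delta>0$,
\begin{equation}\label{rangetail}
P\big(|\cR_t|<\delta t^{\frac d{d+1}}\big)\le 4C\delta^{1+\frac1d}.
\end{equation}

\noindent ii. Let $\epsilon>0$. Give an edge conductance $1+\epsilon$ at time $t$ if its endpoint farther from the origin belongs to $\cR_t$, and conductance $1$ otherwise. Then $E|\cR_t|$ is of order $t^{\frac d{d+1}}$, and the walk is recurrent.
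\end{theorem}

\noindent\textbf{Remark.} For $d\ge3$, part (ii) shows that a transient network can be made recurrent by raising its conductances slightly. Hence the transience theorem of \cite{LP} has no adaptive version. The existence of such an example was suggested in \cite[section 7]{ABGK}. The rule imitates Kozma's centrally excited walk, for which see \cite{BNPS}.
\medskip

The upper bounds come from following a potential of the frozen network along the walk. This potential jumps when the network changes, and an adaptive rule can give all of the jumps the same sign. We bound their sum, path by path, in terms of the total variation of the effective resistances in the supremum norm. On $n$ vertices this variation is $O(n\log n)$, which accounts for the logarithm in Theorem \ref{T1}. Section 2 contains these estimates and their consequences on the lattice. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in sections 3, 4 and 5.

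We use the following notation. Let
$$
\cL_tu(x)=\sum_yw_t(x,y)(u(x)-u(y)),\qquad \cE_t(u)=\sum_{\{x,y\}}w_t(x,y)(u(x)-u(y))^2,
$$
so that
\begin{equation}\label{drift}
E(u(X_{t+1})\,|\,\cF_t)-u(X_t)=-\frac{\cL_tu(X_t)}{\pi_t(X_t)}.
\end{equation}
A \emph{ground} is a fixed set $A$ which meets $V_t$ and for which $V_t\setminus A$ is finite. The Green function $G_t$ is the inverse of the restriction of the matrix $\cL_t$ to $V_t\setminus A$, extended by zero. For $g$ supported in $V_t$, put
\begin{equation}\label{dual}
\|g\|_t^2=\langle g,G_tg\rangle=\sup\{2\langle g,u\rangle-\cE_t(u):u=0\text{ on }A\},
\end{equation}
where $\langle\cdot,\cdot\rangle$ refers to counting measure. For a pair $e=\{y,z\}$, let $b_e=\delta_y-\delta_z$. Then $R(e)=\langle b_e,Gb_e\rangle$ is the effective resistance across $e$, with $A$ wired, and $G(x,x)$ is the effective resistance from $x$ to $A$. The standard facts about networks that we use are in \cite{LyP}. For a stopping time $\sigma$, we write $E_\sigma$ for conditional expectation given $\cF_\sigma$, on $\{\sigma<\infty\}$. The positive constants $c,C$ may change from line to line. They are universal in section 3, and elsewhere depend only on $d$, $K$ and $\epsilon$.

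\section{Auxiliary Results}

There are five propositions in this section. The first two concern general networks, and are all that is needed for Theorem \ref{T1}. The others concern $\Z^d$.

\begin{proposition}\label{P1}
i. Let $w\le w'$ be connected networks with the same vertex set and ground, and with Green functions $G,G'$. Then, with $R(e)$ computed in $w$,
$$
\max_x\big(G(x,x)-G'(x,x)\big)\le\sum_eR(e)^2\big(w'(e)-w(e)\big).
$$

\noindent ii. Let $w_0\le\dots\le w_N$ be finite connected networks with conductances in $\{0\}\cup[1,\infty)$, grounded at a vertex $o\in V_0$. Let $n=|V_N|$. Then
$$
\sum_{t=1}^N\max_{x\in V_{t-1}}\big(G_{t-1}(x,x)-G_t(x,x)\big)\le18\,n\log n.
$$
\end{proposition}

The use of a determinant in the proof of (ii) follows the treatment of online leverage scores in \cite{CMP}.

\begin{proof}
Interpolate linearly from $w$ to $w'$. Along this path,
$$
-dG(x,x)=\sum_e(Gb_e)(x)^2\,dw(e).
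$$
For $e=\{y,z\}$, the function $v=Gb_e$ satisfies $v(z)\le0\le v(y)$, and by the maximum principle $v(z)\le v\le v(y)$. Thus $|v|\le v(y)-v(z)=R(e)$, and
\begin{equation}\label{dG}
\max_x\big(G(x,x)-G'(x,x)\big)\le\int\sum_eR(e)^2\,dw(e).
\end{equation}
Resistances decrease along the path, which gives (i).

For (ii), choose nested spanning trees $\mathcal T_t$ of the $D_t$. Replace $w_t$ by the maximum of $w_t$ and the indicator of $\mathcal T_N$. This only attaches pendant trees to $D_t$, so it does not change $G_t$ on $V_t\times V_t$. We may therefore assume that all of the networks have the same vertex set. Join them by a piecewise linear path. Every network on this path contains $\mathcal T_N$ with conductances at least one, so $R(e)\le n$. It suffices to bound the integral in \eqref{dG} over the whole path.

For $s>0$, let $G^s=(\cL+s)^{-1}$, all matrices being restricted to the complement of $o$. If $u(o)=0$, then summing the increments of $u^2$ along the path in $\mathcal T_N$ from $o$ to $x$ gives
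$$
u(x)^2\le2\,\cE(u)^{\frac12}\langle u,u\rangle^{\frac12}\le s^{-\frac12}\big(\cE(u)+s\langle u,u\rangle\big).
$$
Hence $G^s(x,x)\le a(s)\equiv\min(s^{-\frac12},s^{-1})$. It follows that
$$
\Phi_s\equiv\log\det(\cL+s)-\log\det\cL=\int_0^s\operatorname{tr}G^{s'}ds'
$$
lies between $0$ and $n\int_0^sa(s')ds'$. Along the path,
$$
-d\Phi_s=\sum_e\big(R(e)-\langle b_e,G^sb_e\rangle\big)\,dw(e).
$$
Since $G^s$ has nonnegative entries, $\langle b_e,G^sb_e\rangle\le\min(R(e),2a(s))$. Given $r>0$, choose $s$ with $2a(s)=r$. Then
$$
\int\sum_e(R(e)-r)_+\,dw(e)\le n\int_0^sa(s')ds'=
\begin{cases}4n/r,&r\ge2;\\ n\big(2+\log\frac2r\big),&r<2.\end{cases}
$$
Now $R(e)^2=2\int_0^n(R(e)-r)_+dr$. So the integral in \eqref{dG} is at most $2n(6+4\log\frac n2)$, which is at most $18n\log n$ for $n\ge2$.
\end{proof}

The next proposition is the basic estimate. Fix a ground, and stopping times $\sigma\le\tau$. For $\sigma\le t<\tau$, let $g_t$ be an $\cF_t$-measurable function supported in $V_t$, and let $u_t=G_tg_t$. Define
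$$
\Gamma=\max_{\sigma\le t<\tau}\max_xG_t(x,x),\qquad
\Lambda=\sum_{\sigma<t<\tau}\max_{x\in V_{t-1}}|G_{t-1}(x,x)-G_t(x,x)|.
$$
If the conductances are nondecreasing, let
$$
S=\|g_\sigma\|_\sigma+\sum_{\sigma<t<\tau}\|g_t-g_{t-1}\|_t.
$$
If they are nonincreasing, assume that $V_t$ and $g_t=g$ do not depend on $t$, and let $S=\max_{\sigma\le t<\tau}\|g\|_t$.

\begin{proposition}\label{P2}
Assume that $\tau-\sigma$ is bounded, and that $S(2\sqrt\Gamma+\sqrt\Lambda)\le M$ a.s.\ on $\{\sigma<\tau\}$, for a constant $M\ge0$. Then
$$
E_\sigma\sum_{\sigma\le t<\tau}\frac{\cL_tu_t(X_t)}{\pi_t(X_t)}\le M.
$$
\end{proposition}

In applications we first truncate $\tau$ and then use monotone convergence, without further comment. For prescribed conductances, an inequality of the same kind as \eqref{CS} below is used in \cite{M}, where it is applied to the law of the walk.

\begin{proof}
By \eqref{drift}, the left hand side is the conditional expectation of
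$$
\sum_{\sigma\le t<\tau}\big(u_t(X_t)-u_t(X_{t+1})\big).
$$
On $\{\sigma<\tau\}$ this sum equals
\begin{equation}\label{tele}
u_\sigma(X_\sigma)-u_{\tau-1}(X_\tau)+\sum_{\sigma<t<\tau}(u_t-u_{t-1})(X_t).
\end{equation}
We bound \eqref{tele} for each path. Suppose that the conductances are nondecreasing. By \eqref{dual}, $H_t=G_{t-1}-G_t$ is positive semidefinite on $V_{t-1}$. Since $X_t\in V_{t-1}$,
$$
(u_t-u_{t-1})(X_t)=G_t(g_t-g_{t-1})(X_t)-H_tg_{t-1}(X_t).
$$
Let $S_t$ be the partial sum of $S$ up to time $t$. We claim that
\begin{equation}\label{budget}
\|g_t\|_t^2+\sum_{\sigma<j\le t}\langle g_{j-1},H_jg_{j-1}\rangle\le S_t^2.
\end{equation}
This holds for $t=\sigma$. If it holds for $t-1$, then $\|g_{t-1}\|_t\le S_{t-1}$, so the triangle inequality gives $\|g_t\|_t^2\le\|g_{t-1}\|_t^2+S_t^2-S_{t-1}^2$. As $\|g_{t-1}\|_t^2=\|g_{t-1}\|_{t-1}^2-\langle g_{t-1},H_tg_{t-1}\rangle$, the claim follows for $t$.

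Applying the Cauchy--Schwarz inequality to each $H_t$, and then to the sum over $t$, we obtain
\begin{equation}\label{CS}
\sum_t|H_tg_{t-1}(X_t)|\le\sum_tH_t(X_t,X_t)^{\frac12}\langle g_{t-1},H_tg_{t-1}\rangle^{\frac12}\le\sqrt\Lambda\,S.
\end{equation}
Also $|G_tg(x)|\le\sqrt\Gamma\|g\|_t$ for every $g$. Thus, by \eqref{budget}, the remaining terms of \eqref{tele} contribute at most $2\sqrt\Gamma S$. In the nonincreasing case the same argument applies with $-H_t$ in place of $H_t$, since $\sum_t\langle g,-H_tg\rangle\le S^2$.
\end{proof}

Now let $D$ be $\Z^d$ or a cube in $\Z^d$, and let $B(z,\rho)=\{x\in D:|x-z|_\infty\le\rho\}$ for $z\in D$. We need the elliptic Harnack inequality \cite{De}. It provides an $h=h(d,K)\in(0,1)$ such that, for any fixed conductances in $[1,K]$, any $\rho\ge4$, and any $u\ge0$ which is harmonic in $B(z,\frac32\rho)$,
\begin{equation}\label{harnack}
\min_{B(z,\rho)}u\ge h\max_{B(z,\rho)}u.
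\end{equation}
For a cube, this follows from the case of $\Z^d$ by even reflection in the half-integer hyperplanes bounding the cube. The edges crossing these hyperplanes are given conductance one, and they carry no current.

\begin{proposition}\label{P3}
Let $r\ge1$, let $D$ be $\Z^d$ or a cube of side larger than $8r$, and let $z\in D$. Let $\sigma\le\tau$ be stopping times. Assume that the conductances are monotone, and that for $\sigma\le t<\tau$ the edges of $D_t$ meeting $B(z,2r)$ are exactly those of $D$, with conductances in $[1,K]$. If $X_t\ne z$ for $\sigma\le t<\tau$, then
$$
E_\sigma\,\#\{\sigma\le t<\tau:X_t\in B(z,r)\}\le Cr^{d+1}.
$$
\end{proposition}

\begin{proof}
Let $\mu_\rho$ be the uniform probability mass function on $B(z,\rho)$, and let
$$
a(\rho)=E_\sigma\sum_{\sigma\le t<\tau}\frac{\mu_\rho(X_t)}{\pi_t(X_t)}.
$$
We must show that $a(r)\le Cr$. Let $\lambda=4/h$. If $1\le\rho\le\min(\lambda,r)$, then $a(\rho)\le C$, because from $B(z,\rho)$ the walk has probability at least $c$ of reaching $z$, or being stopped, within $C$ steps.

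Let $\lambda\le\rho\le r$. Take the complement of $U=B(z,2\rho)$ as the ground, and let
$$
g=h\mu_\rho-\mu_{\rho/\lambda},\qquad u_t=G_tg.
$$
If $y\in U$ is adjacent to the ground, then $G_t(y,\cdot)$ is nonnegative, and harmonic in $B(z,\frac32\rho)$. By \eqref{harnack}, $u_t(y)=\langle G_t(y,\cdot),g\rangle\le0$. Hence $\cL_tu_t\ge0$ on the ground, and so $\cL_tu_t\ge g$ everywhere.

Each point of $U$ is joined to the ground by a segment parallel to $e_1$ of length at most $C\rho$. This gives $\Gamma\le C\rho$, and also $\langle u,u\rangle\le C\rho^2\cE_t(u)$ for $u$ supported in $U$. Therefore
$$
\|g\|_t^2\le C\rho^2\langle g,g\rangle\le C\rho^{2-d}.
$$
Only the $O(\rho^d)$ edges meeting $U$ affect $G_t$, and each has $R(e)\le1$. So $\Lambda\le C\rho^d$ by part (i) of Proposition \ref{P1}. Proposition \ref{P2} now gives $ha(\rho)-a(\rho/\lambda)\le C\rho$, that is,
$$
\frac{a(\rho)}\rho\le\frac14\,\frac{a(\rho/\lambda)}{\rho/\lambda}+C.
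$$
Iterating from $\rho=r$ completes the proof.
\end{proof}

A \emph{box} of side $r=2^j$ is a set $rx+\{0,\dots,r-1\}^d$, $x\in\Z^d$. In the next two propositions the range is counted from a stopping time $\sigma$; we write $\cR_t=\{X_\sigma,\dots,X_t\}$ and $\cR=\{X_t:\sigma\le t<\tau\}$. A box is \emph{crowded} at time $t$ if at least half of its points are in $\cR_t$.

\begin{proposition}\label{P4}
Let $J$ be a box of side $r$, and let $\sigma\le\tau$ be stopping times. Assume that the conductances are monotone, and lie in $[1,K]$ on $D_t$. Assume that for $\sigma\le t<\tau$ either $D_t=\Z^d$, or $D_t=Q_{f(t)}$, where $f$ is nondecreasing and takes at most two values, both multiples of $8r$. Then
$$
E_\sigma\,\#\{\sigma\le t<\tau:X_t\in J,\ J\text{ is not crowded at time }t\}\le Cr\,E_\sigma|\cR\cap J|.
$$
\end{proposition}

\begin{proof}
Assign each time $t$ being counted to the smallest box $J'\subset J$ which contains $X_t$ and is not crowded at time $t$. Its side $\rho$ is at least two, and one of its sub-boxes of side $\rho/2$ is crowded.

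Fix $J'$, and let $\alpha$ be the first time at which such a sub-box is crowded. If $t$ is assigned to $J'$, then $\alpha\le t<\tau$, and more than half of the points $z\in J'$ are not visited during $[\alpha,t]$. So the number of times assigned to $J'$ is at most
$$
\frac2{|J'|}\sum_{z\in J'}\#\{\alpha\le t<\tau:X_t\in J',\ z\text{ is not visited during }[\alpha,t]\}.
$$
By Proposition \ref{P3}, applied once for each value of the domain, this has conditional expectation at most $C\rho^{d+1}1_{\{\alpha<\tau\}}$ given $\cF_\alpha$. A box of side $\rho$ with $\alpha<\tau$ contains at least $2^{-d-1}\rho^d$ points of $\cR$. Thus the boxes of side $\rho$ together contribute at most $C\rho E_\sigma|\cR\cap J|$. Sum over $\rho=2,4,\dots,r$.
\end{proof}

The last proposition adapts an argument from \cite[section 6]{ABGK}. Call a box of side two a \emph{cell}. Let $v(x)\in\{\pm e_1,\dots,\pm e_d\}$ be constant on each cell. Let $\chi_t$ be the indicator of the event that $X_t+v(X_t)$ is in the same cell as $X_t$ and is not in $\cR_t$.

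\begin{proposition}\label{P5}
Let $d\ge2$. Assume that $D_t$ is $\Z^d$, or $Q_{f(t)}$ with $f$ even and nondecreasing, with conductances in $[1,K]$. Let $\beta\ge0$ be a function on $\Z^d$ whose values on any one cell differ by at most a factor $C_0$. Then, with $C$ depending also on $C_0$,
$$
E_\sigma\sum_{x\in\cR}\beta(x)\le CE_\sigma\sum_{\sigma\le t\le\tau+1}\beta(X_t)\chi_t.
$$
\end{proposition}

\begin{proof}
Suppose that a cell is first entered at time $t$, at the point $x$, and let $v=v(x)$. If $x+v$ is in the cell, then $\chi_t=1$. Otherwise $x-v$ is in the cell. Choose a unit vector $e\perp v$ with $x+e$ in the cell. With conditional probability at least $(2dK)^{-2}$, the next two positions are $x-v$ and $x-v+e$, and then $\chi_{t+2}=1$. Sum over the cells first entered before time $\tau$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\noindent\emph{Proof of (i).} Let $\sigma$ be a deterministic time, and work on the event $\{o\in V_\sigma\}$. Let $\tau$ be the first $t\ge\sigma$ with $X_t=o$ or $\Psi_t>M$. Apply Proposition \ref{P2} with ground $\{o\}$ and $g_t=\pi_t$. Then $\cL_tu_t(X_t)=\pi_t(X_t)$ for $\sigma\le t<\tau$.

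Write $m=m_{\tau-1}$ and $n=n_{\tau-1}$. We have $\Gamma\le n$, and so $\|g\|_t\le\sqrt n\sum_x|g(x)|$. Since $\pi_t$ is nondecreasing, $S\le2m\sqrt n$. By part (ii) of Proposition \ref{P1}, $\Lambda\le18n\log n$. Therefore $S(2\sqrt\Gamma+\sqrt\Lambda)\le C\Psi_{\tau-1}\le CM$, and
\begin{equation}\label{hit}
E_\sigma(\tau-\sigma)\le CM.
\end{equation}
With $\sigma=0$ this is the first assertion.

Let $\kappa=\frac1{4C}$, with $C$ as in \eqref{hit}, and take $\sigma=2^j$ and $M=\kappa2^{j+1}$. By Markov's inequality, the event $\{\tau<2^{j+1}\}$ has conditional probability at least $\frac12$ given $\cF_{2^j}$. By the conditional Borel--Cantelli lemma, a.s.\ on $\{o\in\bigcup_tV_t\}$, it occurs for infinitely many $j$. If $\limsup\Psi_t/t<\kappa$, then for large $j$ it can only occur through a visit to $o$. Since $V$ is countable, (i) is proved.
\medskip

\noindent\emph{Proof of (ii).} We build ladders behind the walk, and insert their rungs at times when doing so raises the potential at the position of the walk. On a length $N$ we use $q^2$ scales, where $q$ is of order $\sqrt{\log N}$. Each scale raises the potential by order $N/q$, while the resistance remains of order $N$.

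Let $o=(0,0)$. The graph always contains a segment of the horizontal axis starting at $o$, which we call the \emph{road}. For $k\ge k_0$, with $k_0$ large, put
$$
N=2^k,\qquad q=\lfloor\tfrac12\sqrt k\rfloor,\qquad\ell=48q\,2^{q^2},\qquad T_k=\lceil\delta N^2q\rceil,
$$
where the constant $\delta>0$ will be chosen below.

We first describe a \emph{block} over an interval of the road of length $\ell$. Give this interval the generation $0$ and the label $s=0$. Call an interval $I$ \emph{live} if its generation is less than $q^2$ and $|s(I)|<q$. Divide each live interval into a left half $I_-$ and a right half $I_+$, of the next generation, with labels $s(I_\pm)=s(I)\pm1$. For every interval obtained in this way, let
$$
p(I)=\frac{3q+s(I)}{2q}\,|I|.
$$
Then $|I|\le p(I)\le2|I|$, and $p(I)$ and $|I|$ are even. For live $I$ we have $|I|\ge96q$ and
\begin{equation}\label{halves}
p(I_\pm)=\frac{p(I)}2\pm\frac{|I|}{4q}.
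\end{equation}
Above each undivided interval $I$, draw a path of length $p(I)$ as follows. Start with the straight path at height one, and replace $\frac12(p(I)-|I|)$ pairwise disjoint edges by three-edge detours through height two. Together these paths form the \emph{upper path} of the block. By \eqref{halves}, its length above every one of our intervals $I$ is $p(I)$.

The \emph{rung} at $x$ is the edge from $(x,0)$ to $(x,1)$. A new block consists of the road below it, its upper path and its two end rungs. List its live intervals in order of generation. The \emph{target} of the block is the vertex at height one above the midpoint of the first live interval whose middle rung is missing. When the walk arrives at the target, this rung is inserted. The block is \emph{complete} when no target remains.

The rule is now as follows. Initially the graph is the road $[0,2^{k_0+2}]$, and $X_0=o$. Let $\sigma_k$ be the hitting time of $(4N,0)$. At time $\sigma_k$, create blocks over the intervals $[N+2i\ell,N+(2i+1)\ell]$, $0\le i<\lfloor N/2\ell\rfloor$. At time $\sigma_k+T_k$, extend the road from $4N$ to $8N$.

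For $k>k_0$ and $\sigma_k\le t<\sigma_{k+1}$, we have $m_t,n_t\le CN$ and $t\ge T_{k-1}$. Thus $\Psi_t\le Ct$ for all $t\ge1$. We will show that all $\sigma_k$ are finite and that
\begin{equation}\label{goal}
P(X_t=o\text{ for some }t\in[\sigma_k,\sigma_{k+1}))\le Ce^{-c\sqrt k}.
\end{equation}
Then $o$ is a.s.\ visited finitely often. As the degrees are at most three, the same holds for every vertex.

Take the ground $\{o\}$. Let $\phi_t(x)=G_t(x,x^*)$, where $x^*$ is the end of the road. This is the potential of a unit current, so it changes by at most one across any edge. Extending the road does not change it on the existing vertices.

Let $I$ be the interval between two consecutive rungs of a block. Let $y_-,y_+$ be the upper ends of these rungs and $z_-,z_+$ their lower ends. Put $a=\phi_t(y_+)-\phi_t(y_-)$ and $a'=\phi_t(z_+)-\phi_t(z_-)$. Then $a/p(I)+a'/|I|=1$ and $|a-a'|\le2$. So $a,a'\ge\frac12(|I|-2)\ge\frac13|I|$. It follows that
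\begin{equation}\label{slope}
\phi_t\text{ increases by at least }\tfrac16\text{ along each edge of the road or of an upper path.}
\end{equation}

Suppose that $I$ is live, and that its middle rung $\{y,z\}$ is inserted at time $t+1$, so that $X_{t+1}$ is the upper end $y$. The potential $\phi_t$ is linear along each of the two paths over $I$. By \eqref{halves} and \eqref{slope},
\begin{equation}\label{mismatch}
\phi_t(z)-\phi_t(y)\ge\frac{|I|}{24q}-1\ge\frac{|I|}{32q}.
\end{equation}
Let $v=G_t(\delta_y-\delta_z)$ and $R=v(y)-v(z)$. The formula for the inverse of a rank one perturbation gives
\begin{equation}\label{SM}
\phi_{t+1}(y)-\phi_t(y)=\frac{v(y)}{1+R}\big(\phi_t(z)-\phi_t(y)\big).
\end{equation}
The unit current from $y$ to $z$ splits into a current $i_-$ to the left and a current $i_+$ to the right, and each returns along the road. Hence
$$
R=i_\pm\big(p(I_\pm)+\tfrac12|I|\big)+v(y_\pm)-v(z_\pm),\qquad|v(y_\pm)-v(z_\pm)|\le1.
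$$
One of $i_\pm$ is at least $\frac12$, so $R\ge\frac12|I|-1\ge47$. Also $i_-p(I_-)\ge\frac12(R-1)$, because $p(I_-)\ge\frac12|I|$. The function $v$ is harmonic at every vertex other than $y$ and $z$, including $o$. By the maximum principle, $v(o)=0$ lies between $v(y_-)$ and $v(z_-)$, so $v(y_-)\ge-1$. Thus $v(y)\ge\frac12(R-3)\ge\frac13(1+R)$. From \eqref{mismatch} and \eqref{SM},
\begin{equation}\label{gain}
\phi_{t+1}(X_{t+1})-\phi_t(X_{t+1})\ge\frac{|I|}{96q}.
\end{equation}
We call the left hand side the \emph{gain} from the rung. In particular, all gains are positive.

Let $\zeta$ be the exit time from $(-q,q)$ of a simple random walk on $\Z$ started at $0$. The lengths of the live intervals of a block add up to $\ell E(\zeta\wedge q^2)$. Optional stopping gives $E(\zeta\wedge q^2)\ge q^2P(\zeta\le q^2)$, and trivially $E(\zeta\wedge q^2)\ge q^2P(\zeta>q^2)$. So $E(\zeta\wedge q^2)\ge\frac12q^2$, and by \eqref{gain},
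\begin{equation}\label{blockgain}
\text{the gains from a complete block add up to at least }\frac{\ell q}{192}.
\end{equation}

We prove \eqref{goal} by three estimates on the time interval $[\sigma_k,\sigma_{k+1}]$. The blocks created at its last instant are ignored.

First, consider the times from $\sigma_k+T_k$ to $\sigma_{k+1}$. The function $\phi_t$ is harmonic except at $o$ and at the end of the road, and $0\le\phi_t\le8N$. By \eqref{slope} and the positivity of the gains, $\phi_t(X_t)^2-ct$ is a submartingale. So from any such time, the expected wait until $\sigma_{k+1}$ is at most $CN^2$. Hence $\sigma_{k+1}<\infty$, and repeated use of Markov's inequality gives
\begin{equation}\label{est1}
P(\sigma_{k+1}>\sigma_k+2T_k)\le Ce^{-cq}.
\end{equation}

Second, fix one of the blocks created at time $\sigma_k$. The walk must enter it before reaching $o$. Let $\eta$ be the time of the first entrance, or the time of insertion of one of its rungs, and let $y$ be the next target. Consider $G_t(X_t,y)$ from time $\eta$ until the walk hits $y$, $o$ or $(8N,0)$. To the left of the block, $G_t(\cdot,y)=\phi_t$. Changes to the right of the block do not affect $G_t(\cdot,y)$. Since the gains are positive, $G_t(X_t,y)$ is a submartingale. It is bounded by $G_\eta(y,y)$ and vanishes at $o$. Therefore the conditional probability that it is stopped at $o$ is at most
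$$
\frac{G_\eta(y,y)-G_\eta(X_\eta,y)}{G_\eta(y,y)}\le\frac{C\ell}N.
$$
Here the numerator is at most the graph distance from $X_\eta$ to $y$. The denominator is at least $N/2$, because consecutive columns are joined by at most two edges.

A block has fewer than $2^{q^2}$ live intervals. So the probability that the walk hits $o$ during $[\sigma_k,\sigma_{k+1})$, while our block is incomplete, is at most $C2^{q^2}\ell/N\le Cq2^{-k/2}$. By Markov's inequality, a bound of the same form holds for hitting $o$ while more than half of the new blocks are incomplete. There are at least $N/4\ell$ new blocks. By \eqref{blockgain}, with $c_1=\frac1{1536}$,
\begin{equation}\label{est2}
\begin{aligned}
P\big(&\text{the walk hits $o$ during $[\sigma_k,\sigma_{k+1})$, at a time when the gains}\\
&\text{since $\sigma_k$ add up to less than }c_1Nq\big)\le Cq2^{-k/2}.
\end{aligned}
\end{equation}

Third, let $\psi_t=\phi_t$ up to column $2N$. Beyond that column, let
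$$
\psi_t(2N+j,0)=\phi_t(2N,0)+j-\frac{j^2}{2N},\qquad0\le j\le N,
$$
and let $\psi_t$ be constant from column $3N$ on. Then $\psi_t\ge0$ and $\cL_t\psi_t\le\frac1N$ everywhere. By \eqref{drift},
$$
\psi_t(X_t)\ge M_t-\frac{t-\sigma_k}N+(\text{the sum of the gains since }\sigma_k),
$$
where $M_t$ is a martingale which vanishes at $\sigma_k$ and has increments bounded by two. Choose $\delta=c_1/8$. If $X_t=o$ at a time $t\le\sigma_k+2T_k$, with gains of at least $c_1Nq$, then $M_t\le-\frac12c_1Nq$. By the maximal form of Azuma's inequality, this has probability at most $\exp(-cN^2q^2/T_k)\le e^{-cq}$. Together with \eqref{est1} and \eqref{est2}, this gives \eqref{goal}.
\hfill$\square$

\section{Proof of Theorem \ref{T2}}

\noindent\emph{Proof of (i).} Let $L$ be a power of two. Let $\sigma\le\tau$ be stopping times such that $X_t\ne0$ and $L\le f(t)<2L$ for $\sigma\le t<\tau$. We will show that
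\begin{equation}\label{cubehit}
E_\sigma(\tau-\sigma)\le CL^{d+1}.
\end{equation}
Summing over $L$ then shows that, from any time, the expected wait until $X_t=0$ or $f(t)^{d+1}>M$ is at most $CM$. The argument following \eqref{hit} gives infinitely many visits to $0$, and uniform ellipticity gives the same for the other vertices.

For $L\le16$, \eqref{cubehit} follows from uniform ellipticity. For larger $L$, let $\mu$ be the uniform probability mass function on $\{|x|_\infty\le L/4\}$. By Proposition \ref{P3},
\begin{equation}\label{inner}
E_\sigma\sum_{\sigma\le t<\tau}\mu(X_t)\le CL.
\end{equation}
We apply Proposition \ref{P2} with ground $\{0\}$ and $g_t=1_{V_t}-|V_t|\mu$. Clearly $\Gamma\le CL$.

To bound $S$, let $u$ be a function on $Q_j$, $L\le j\le2L$, let $\bar u=\langle\mu,u\rangle$, and let $\cE(u)$ be its energy for unit conductances. The Poincar\'e inequality in a cube, and the trace inequality which follows from it by averaging along segments normal to the faces, give
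$$
\sum_{Q_j}(u-\bar u)^2\le CL^2\cE(u),\qquad\sum_{Q_j\setminus Q_{j-1}}(u-\bar u)^2\le CL\,\cE(u).
$$
By \eqref{dual}, the first of these implies that $\|g_\sigma\|_\sigma\le CL^{\frac d2+1}$. The second implies that each new layer of the cube adds at most $CL^{\frac d2}$ to $S$. So $S\le CL^{\frac d2+1}$.

To bound $\Lambda$, break each change of the network into additions of single layers, with unit conductances, and increases on existing edges. To add a layer, first attach the new vertices by pendant trees, in which each vertex is joined to its nearest point in the old cube by a path of length at most $d$. This does not change the Green function on the old cube. The remaining new edges then have $R(e)\le2d+1$, while existing edges have $R(e)\le1$. Part (i) of Proposition \ref{P1} gives $\Lambda\le CL^d$.

Proposition \ref{P2} now yields
$$
E_\sigma\sum_{\sigma\le t<\tau}\frac{1-|V_t|\mu(X_t)}{\pi_t(X_t)}\le CL^{d+1},
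$$
and \eqref{cubehit} follows from \eqref{inner}.
\medskip

\noindent\emph{Proof of (ii).} For $k\ge k_0$, with $k_0$ large, let
$$
t_k=\big\lceil(2^k/k^2)^{d+1}\big\rceil,\qquad f(t)=2^{k+2}\ \text{ for }t_k\le t<t_{k+1},
$$
and let $f(t)=2^{k_0+2}$ for $t<t_{k_0}$. Then $f$ has the required growth. We define conductances on all of $\Z^d$, initially equal to one; the walk uses those in $Q_{f(t)}$.

Let $X_0=0$, and let $Y_t$ be the first coordinate of $X_t$. For $k>k_0$, write $L=2^k$ and $\cS=\{x:L\le x_1<2L\}$. Let $\sigma_k$ be the first time that $Y_t=2L$; necessarily $\sigma_k\ge t_k$. If $\sigma_k<t_{k+1}$, then \emph{phase $k$} takes place. It lasts from $\sigma_k$ until the first subsequent time $\tau_k$ at which $Y_t=L$, $Y_t=4L$ or $t=t_{k+2}$. At its start, all edges between the hyperplanes $x_1=2L-1$ and $x_1=2L$ receive conductance $1+\epsilon$. During the phase, whenever $X_t\in\cS$, the edge from $X_t$ to $X_t+e_1$ receives conductance $1+\epsilon$. There are no other changes. The phases do not overlap, and the earlier ones affect only edges $\{x,x+e_1\}$ with $x_1<L$.

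Count the range from $\sigma_k$. Let $\varphi$ be a function of the first coordinate, and let $\varphi''$ be its second difference. During phase $k$, when $L<Y_t=j<2L$,
\begin{equation}\label{slab}
-\cL_t\varphi(X_t)=(1+\epsilon)\varphi''(j)+\epsilon\big(\varphi(j)-\varphi(j-1)\big)1_{\{X_t-e_1\notin\cR_t\}}.
\end{equation}

We first check that the walk keeps up with the domain. Let $\psi(L)=0$, and let $\psi$ have slope $1$ up to $2L$ and slope $1+\epsilon$ afterwards. By \eqref{slab}, $\psi(Y_t)$ is a nonnegative submartingale during the part of phase $k$ after time $t_{k+1}$. By uniform ellipticity, $\psi(Y_t)^2-ct$ is then a submartingale too, so this part has expected length at most $CL^2$. After it, or from time $t_{k+1}$ if there is no such part, the network is fixed until $\sigma_{k+1}\wedge t_{k+2}$. Effective resistances in $Q_{8L}$ are $O(\log L)$, so by the commute time identity this second period has expected length at most $CL^d\log L$. Thus
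\begin{equation}\label{keepup}
\sum_kP(\sigma_{k+1}\ge t_{k+2})\le\sum_k\frac{Ck2^{kd}}{t_{k+2}-t_{k+1}}<\infty.
\end{equation}

It remains to prove that
\begin{equation}\label{nofail}
\sum_kP(\text{phase $k$ takes place and }Y_{\tau_k}=L)<\infty.
\end{equation}
Indeed, by \eqref{keepup} and \eqref{nofail}, a.s.\ for all large $k$ we then have $Y_t>2^k$ throughout $[\sigma_k,\sigma_{k+1}]$, so the walk is transient.

For the rest of the proof we condition on $\cF_{\sigma_k}$, on the event that phase $k$ takes place. Let $T=t_{k+2}$, and let $r$ be the largest power of two not exceeding $Lk^{-3/2}$. Let $\tau$ be the minimum of $\tau_k$ and the first time at which a box of side $r$ in $\cS$ is crowded. Define $\chi_t$ with $v\equiv-e_1$.

Apply \eqref{drift} to $\varphi(j)=(2L-j)_+^2$. Its drift is at most $C$ when $j\ge2L$, and is given by \eqref{slab} otherwise. We obtain
$$
E\sum_{\sigma_k\le t<\tau_k}(2L-Y_t)_+\chi_t\le CT.
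$$
Two more terms add at most $CL\le CT$. By Proposition \ref{P5}, the sum of $2L-x_1$ over the points of $\cS$ visited during $[\sigma_k,\tau_k)$ has expectation at most $CT$. A crowded box of side $r$ contributes at least $cr^{d+1}$ to this sum. Hence
\begin{equation}\label{nocrowd}
P(\tau<\tau_k)\le CTr^{-d-1}\le Ck^{-\frac{d+1}2}.
\end{equation}

Now take $\varphi(j)=e^{-\theta(j-L)}$, with $\theta=\delta/r$ and $\delta\in(0,1)$ small. Let $\beta(x)=\varphi(x_1)1_{\cS}(x)$. The initial value of $\varphi(Y_t)$, and its drift when $Y_t\ge2L$, are at most $Ce^{-\theta L}$. So \eqref{slab} gives
\begin{equation}\label{expo}
E\varphi(Y_\tau)\le CTe^{-\theta L}+C\theta^2E\sum_{\sigma_k\le t<\tau}\beta(X_t)-c\theta E\sum_{\sigma_k\le t<\tau}\beta(X_t)\chi_t.
\end{equation}
Let $Z=E\sum_{x\in\cR}\beta(x)$, where $\cR=\{X_t:\sigma_k\le t<\tau\}$. On a box of side $r$ in $\cS$, the function $\beta$ varies by at most a factor $e$, and no such box is crowded before $\tau$. Propositions \ref{P4} and \ref{P5} therefore give
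$$
E\sum_{\sigma_k\le t<\tau}\beta(X_t)\le CrZ,\qquad E\sum_{\sigma_k\le t<\tau}\beta(X_t)\chi_t\ge cZ-CE\varphi(Y_\tau).
$$
Substituting in \eqref{expo}, we find that
$$
(1-C\theta)E\varphi(Y_\tau)\le CTe^{-\theta L}+\theta(C\delta-c)Z,
$$
with constants that do not depend on $\delta$. Choose $\delta$ so that the last term is nonpositive. Then for large $k$,
$$
P(Y_\tau=L)\le E\varphi(Y_\tau)\le C2^{k(d+1)}\exp(-\delta k^{3/2}).
$$
Since $d\ge2$, this bound and \eqref{nocrowd} are both summable, which proves \eqref{nofail}.
\hfill$\square$

\section{Proof of Theorem \ref{T3}}

\noindent\emph{Proof of (i).} Let $\tau$ be the first time that $|\cR_t|=n$, and let $r$ be the smallest power of two with $r^d\ge2n$. No box of side $r$ is crowded before $\tau$. Summing Proposition \ref{P4} over these boxes, with $\sigma=0$, gives $E\tau\le Crn\le Cn^{1+\frac1d}$.

If $\delta t^{\frac d{d+1}}\le1$, then the event in \eqref{rangetail} is empty. Otherwise take $n=\lceil\delta t^{\frac d{d+1}}\rceil\le2\delta t^{\frac d{d+1}}$, and apply Markov's inequality to $P(\tau>t)$.
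\medskip

\noindent\emph{Proof of (ii).} Let $\Delta$ be the lattice Laplacian. For any function $\varphi$,
\begin{equation}\label{center}
-\cL_t\varphi(X_t)=(1+\epsilon)\Delta\varphi(X_t)-\epsilon\sum_y\big(\varphi(y)-\varphi(X_t)\big),
\end{equation}
where the sum is over the neighbors $y\notin\cR_t$ of $X_t$ with $|y|>|X_t|$. For a cell with center $\xi\in(\Z+\frac12)^d$, choose $i$ maximizing $|\xi_i|$, and let $v=\operatorname{sgn}(\xi_i)e_i$ on this cell. If $x$ and $x+v$ are both in the cell, then
\begin{equation}\label{outward}
|x+v|^2-|x|^2=2|\xi_i|\ge c(1+|x|).
\end{equation}
In particular, when $\chi_t=1$, the point $X_t+v(X_t)$ appears in the sum in \eqref{center}.

Take $\varphi(x)=|x|^2$. By \eqref{drift}, \eqref{center} and \eqref{outward},
$$
0\le E|X_t|^2\le Ct-cE\sum_{j<t}(1+|X_j|)\chi_j.
$$
Proposition \ref{P5} then gives, for $t\ge1$,
\begin{equation}\label{moment}
E\sum_{x\in\cR_t}(1+|x|)\le Ct.
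\end{equation}
The sum here is at least $c|\cR_t|^{1+\frac1d}$. Therefore $E|\cR_t|\le Ct^{\frac d{d+1}}$. The matching lower bound follows from \eqref{rangetail}.

We turn to recurrence. Let $s=d-\frac12$ and $\beta(x)=(1+|x|)^{-s}$. By H\"older's inequality,
$$
\sum_{x\in\cR_t}\beta(x)\ge|\cR_t|^{s+1}\Big(\sum_{x\in\cR_t}(1+|x|)\Big)^{-s}.
$$
Let $\delta\in(0,1)$. By \eqref{rangetail} and \eqref{moment}, with probability at least $1-C\delta$ the right hand side is at least $\delta^{2s+1}t^{\frac1{2d+2}}$. Letting $t\to\infty$ and then $\delta\to0$, we conclude that
\begin{equation}\label{diverge}
\sum_{x\in\bigcup_t\cR_t}\beta(x)=\infty\quad\text{a.s.}
\end{equation}

Now take $\varphi(x)=(1+|x|^2)^{-p/2}$, with $p=s-1=d-\frac32>0$. Then $\Delta\varphi(x)\sim\frac p2|x|^{-p-2}$ as $|x|\to\infty$, so $\Delta\varphi\ge0$ outside some finite set $F$. Since $\varphi$ is radially decreasing, \eqref{center} and \eqref{outward} give
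$$
E(\varphi(X_{t+1})\,|\,\cF_t)-\varphi(X_t)\ge c\beta(X_t)\chi_t-C1_F(X_t).
$$
Let $\tau$ be the time of the $j$th visit to $F$. As $0\le\varphi\le1$, we obtain
$$
E\sum_{t<\tau}\beta(X_t)\chi_t\le Cj.
$$
By Proposition \ref{P5}, the sum of $\beta$ over the sites visited before $\tau$ has finite expectation. In view of \eqref{diverge}, $\tau<\infty$ a.s. This holds for every $j$, so $F$ is visited infinitely often. By uniform ellipticity, so is every vertex.
\hfill$\square$

\end{document}
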